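\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Axial symmetry of type D horizons]{Axial symmetry of Petrov type D horizons in four dimensional spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-expanding horizons in four dimensional spacetimes along which the curvature is of Petrov type D. In vacuum, the local no-hair theorem of Dobkowski-Ry\l ko, Lewandowski and Paw\l owski determines the geometry of such a horizon with spherical cross sections from two parameters, provided that it is axially symmetric. It has been an open problem whether this symmetry must be assumed, and locally the type D equation does not imply it. We prove that every solution on the sphere is axially symmetric. The same holds in the presence of an aligned Maxwell field, for every cosmological constant and every bundle topology. As a consequence, we characterize the Kerr--Newman horizons with no symmetry hypothesis.
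\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, oriented and time oriented four dimensional spacetime that solves the Einstein--Maxwell equations with cosmological constant $\Lambda$. Let $H\subset X$ be a {\it non-expanding horizon}, i.e., a connected null hypersurface with vanishing expansion, and let $\ell$ be a nowhere zero null vector field tangent to $H$. Then $H$ is totally geodesic, and its degenerate metric induces a Riemannian metric $g$ on the local spaces of null generators. We say that $H$ {\it lies over} a surface $S$ if the generators are the fibers of a surjective submersion $P\colon H\to S$. The surface $S$ is then connected and oriented.

We write $\Psi_0,\ldots,\Psi_4$ and $\Phi_0,\Phi_1,\Phi_2$ for the Newman--Penrose components of the Weyl tensor and the Maxwell field in a null tetrad $(\ell,n,m,\bar m)$. The conventions are those of \cite{PR}, in units for which the Ricci components are $\Phi_{jk}=\Phi_j\bar\Phi_k$. The following facts are standard (\cite[\S4.14]{PR}, \cite{ABL}). On $H$ we have $\Psi_0=\Psi_1=\Phi_0=0$, so that $\Psi:=\Psi_2$ and $\Phi:=\Phi_1$ do not depend on the tetrad. If $K$ and $dA$ are the Gauss curvature and area form of $g$, and $\omega$ is the rotation form defined by $\nabla_Y\ell=\omega(Y)\ell$ for $Y\in TH$, then
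\begin{equation}\label{gauss}
K=\frac{\Lambda}{3}+2|\Phi|^2-2\re\Psi,\qquad d\omega=\pm2\im\Psi\,dA,
\end{equation}
where the sign depends only on the orientation convention. We call $(g,\Psi,\Phi)$ the {\it geometry} of $H$.

This geometry involves free functions, whereas that of a Kerr horizon involves two constants. Lewandowski and Paw\l owski \cite{LP} proposed to single out the latter by a condition on the Petrov type at the horizon only. We shall say that $H$ is {\it of type D} if there is a smooth transverse null direction $n$ along $H$ for which
\begin{equation}\label{typeD}
\Psi_3=\Psi_4=\Phi_2=0\quad\text{on } H.
\end{equation}
In vacuum, this holds whenever the Weyl tensor has Petrov type D at each point of $H$. With a Maxwell field, it asks in addition that the field be aligned with the Weyl tensor. For a non-extremal vacuum horizon that is stationary to second order, it was shown in \cite{LP}, \cite{DLP1} that the Petrov type is D precisely when $\Psi$ has no zeros and satisfies the {\it type D equation}
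\begin{equation}\label{Deq}
\big(\Psi^{-1/3}\big)_{\bar1\bar1}=0,\qquad K=\frac{\Lambda}{3}-2\re\Psi .
\end{equation}
Here and below, the indices $1$ and $\bar 1$ denote covariant derivatives along $Z$ and $\bar Z$, where $Z$ is a $(1,0)$ vector with $g(Z,\bar Z)=1$.

On a closed surface of positive genus, all solutions of \eqref{Deq} have constant $\Psi$, by work of Dobkowski-Ry\l ko--Kami\'nski--Lewandowski--Szereszewski \cite{DKLS} and Lewandowski--Ossowski \cite{LO}. On the sphere, the {\it axially symmetric} solutions are known. For $H\cong S^2\times\bR$ they are determined by area and angular momentum; this is the local no-hair theorem of \cite{LP}, \cite{DLP1}, \cite{DLP2}. For nontrivial bundles they were found in \cite{DLR} (see also \cite{DLO}). These results leave open whether the sphere carries solutions without symmetry. The closest result is that of Lewandowski--Szereszewski \cite{LS} and Cole--R\'acz--Valiente Kroon \cite{CRV}, who obtain axial symmetry for a bifurcate horizon when {\it both} of its branches are of type D. In that case one is given the additional equation $(\Psi^{-1/3})_{11}=0$, and the argument is local. For a single horizon there can be no local argument (Remark \ref{R:local}). The following theorem settles the problem, with or without a Maxwell field.

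\begin{theorem}\label{Main}
Let $H$ be a non-expanding horizon of type D that lies over a closed surface $S$. Then either $K$, $\Psi$ and $\Phi$ are constant, or $S$ is a sphere and the geometry of $H$ is axially symmetric. In the latter case, there are coordinates $x\in[-1,1]$, $\varphi\in\bR/2\pi\mathbb Z$ and constants $R>0$, $\zeta\in\bC\setminus[-1,1]$, $p,q\in\bC$ such that, with $b:=1-\Lambda R^2/3$,
\begin{gather}
g=R^2\Big(\frac{dx^2}{\Theta}+\Theta\,d\varphi^2\Big),\qquad
\Theta=1-x^2+b\,\frac{(1-x^2)^2}{|x+\zeta|^2},\label{metric}\\
\Phi=\frac{q}{(x+\zeta)^2},\qquad
\Psi=\frac{p}{(x+\zeta)^3}-\frac{2|q|^2}{(x+\zeta)^3(x+\bar\zeta)}.\label{fields}
\end{gather}
The same conclusion, with $\Phi=0$, holds for every smooth solution $(g,\Psi)$ of \eqref{Deq}, with $\Psi$ nowhere zero, on a closed connected oriented surface.
\end{theorem}

No Killing field of $X$ is assumed, not even one tangent to the generators, and there is no condition on the surface gravity. When $H$ has a global cross section, we obtain an unconditional form of the local no-hair theorem.

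\begin{corollary}\label{NoHair}
Let $H$ be a non-expanding horizon of type D that lies over a sphere $S$ and has a global cross section. Assume either that $\Phi\equiv0$ or that $\Lambda\operatorname{Area}(S)\leq12\pi$; the latter is automatic if $\Lambda\leq0$. Then $H$ has the geometry of a Kerr--Newman--(anti) de Sitter horizon. That is, there are $r>0$, $a,M\in\bR$ and $Q\in\bC$ with
\begin{equation}\label{root}
(r^2+a^2)(1-\Lambda r^2/3)-2Mr+|Q|^2=0
\end{equation}
such that $g=R^2(dx^2/\Theta+\Theta\,d\varphi^2)$ and
\begin{equation}\label{KN}
\begin{gathered}
R^2=\frac{r^2+a^2}{1+\Lambda a^2/3},\qquad
\Theta=\frac{R^2(1-x^2)(1+\Lambda a^2x^2/3)}{r^2+a^2x^2},\\
\Phi=\frac{Q}{\sqrt2\,(r-iax)^2},\qquad
\Psi=-\frac{M}{(r-iax)^3}+\frac{|Q|^2}{(r-iax)^3(r+iax)}.
\end{gathered}
\end{equation}
\end{corollary}

For analytic Killing horizons, the conclusion extends from the horizon to the spacetime.

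\begin{corollary}\label{Kerr}
Let $X$ be real analytic and Ricci flat. Let $H\cong S^2\times\bR$ be a Killing horizon with nonzero surface gravity, on which the Killing field generates the translations of $\bR$. Assume that the Weyl tensor has Petrov type D at each point of $H$, and that $(S^2,g)$ is not isometric to a cross section of an extremal Kerr horizon. Then every point of $H$ has a neighborhood in $X$ that is isometric to an open subset of a Kerr spacetime.
\end{corollary}

Theorem \ref{Main} should be compared with the intrinsic rigidity of {\it extremal} horizons, proved by Dunajski--Lucietti \cite{DL} in vacuum and by Colling--Katona--Lucietti \cite{CKL} with a Maxwell field. Those proofs use the extremal horizon equation, of which \eqref{Deq} is only an integrability condition \cite{DLP1}. They do not cover type D horizons, such as that of a subextremal Kerr black hole.

Our method comes from CR geometry. Ebenfelt \cite{E} showed that the boundary of a bounded strictly pseudoconvex domain in $\bC^2$ with transverse symmetry is locally spherical if the log term of the Bergman kernel vanishes on it. His idea was to pass to the local Riemann surfaces of orbits. There the tensor that is to vanish is a derivative $u_{\bar1\bar1}$ of a curvature function $u$, the hypothesis says that its double divergence is zero, and Calabi's integration by parts \cite{Ca1} finishes the proof. We apply this idea to the generators of $H$ and the tensor $f_{11}$, where $f=\Psi^{-1/3}$ or $f=\Phi^{-1/2}$. Here the double divergence is not known to vanish. By the commutation formula used in the Lichnerowicz--Matsushima theorem (see \cite{Ca2}), it is the Jacobian of $K$ and $f$. The new point is that, in vacuum, its contribution to the integral is a multiple of the degree of the map $f\colon S\to\bC\setminus\{0\}$, which is zero. With a Maxwell field, the contribution is minus a square.

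In Section \ref{S:eq} we reduce the type D condition to equations on $S$. Section \ref{S:id} contains the integral identity. In Section \ref{S:trans} we extend it to compact horizons that need not lie over a surface. The results stated above are proved in Section \ref{S:proof}.

\section{The type D equation}\label{S:eq}

Let $H$ be of type D and lie over a closed surface $S$. Choose a local tetrad along $H$ in which \eqref{typeD} holds, and extend it arbitrarily off $H$. As usual, $D,\Delta,\delta,\bar\delta$ are the derivatives along $\ell,n,m,\bar m$. In this section $\kappa,\rho,\sigma,\pi,\lambda,\epsilon,\alpha,\beta$ denote spin coefficients. On $H$ we have $\kappa=\rho=\sigma=0$, and $D,\delta,\bar\delta$ are tangential. We give $S$ the complex structure for which $P_*m$ has type $(1,0)$.

We use six of the Newman--Penrose equations (see \cite[Ch.~7]{SKMHH}). They are the Maxwell equations for $D\Phi_1$ and $D\Phi_2$, the Bianchi identities for $D\Psi_2$, $D\Psi_3$ and $D\Psi_4$, and the Ricci identity for $D\lambda$. The only transverse derivatives in these equations are $\Delta\Phi_{00}$ and $\Delta\Phi_{20}$. Both vanish on $H$, because $\Phi_{00}=\Phi_0\bar\Phi_0$ and $\Phi_{20}=\Phi_2\bar\Phi_0$ are products of two functions that vanish there. Among the $\Psi_j$ and $\Phi_{jk}$, only $\Psi_2$ and $\Phi_{11}$ can be nonzero on $H$. The six equations therefore reduce on $H$ to
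\begin{gather}
D\Phi=0,\qquad \bar\delta\Phi=-2\pi\Phi,\label{NP1}\\
D\Psi=0,\qquad \bar\delta\Psi=-3\pi\Psi+2\pi|\Phi|^2,\qquad (3\Psi+2|\Phi|^2)\lambda=0,\label{NP2}\\
\bar\delta\pi+\pi^2+(\alpha-\bar\beta)\pi=D\lambda+(3\epsilon-\bar\epsilon)\lambda.\label{NP3}
\end{gather}
In particular, $\Psi$ and $\Phi$ are functions on $S$. By the Koszul formula, the connection induced on $H$ projects to the Levi-Civita connection of $g$. Since $\nabla_{\bar m}\bar m=\lambda\ell+(\bar\beta-\alpha)\bar m$ on $H$, every function $u$ on $S$ satisfies, with $Z=P_*m$,
\begin{equation}\label{hess}
u_{\bar1}=\bar\delta u,\qquad u_{\bar1\bar1}=\bar\delta\bar\delta u+(\alpha-\bar\beta)\bar\delta u .
\end{equation}

\begin{lemma}\label{L:zeros}
Let $u\colon S\to\bC$ be smooth, and suppose that locally $u_{\bar1}=cu$ with $c$ smooth. Then $u$ vanishes either identically or nowhere.
\end{lemma}

\begin{proof}
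Solving $v_{\bar 1}=c$ locally, we find that $e^{-v}u$ is holomorphic. Hence, unless $u\equiv0$, the zeros of $u$ are isolated and have positive winding number. For a function on a closed oriented surface, these winding numbers add up to zero.
\end{proof}

By \eqref{NP1}, the lemma applies to $\Phi$. If $\Phi\equiv0$, then by \eqref{NP2} it applies to $\Psi$. If both functions vanish identically, then $K=\Lambda/3$ and there is nothing more to prove. Otherwise we set
\[
e:=1,\ \ f:=\Phi^{-1/2}\quad\text{if }\Phi\not\equiv0,\qquad\quad
e:=0,\ \ f:=\Psi^{-1/3}\quad\text{if }\Phi\equiv0 .
\]
The function $f$ is smooth and nowhere zero on a connected cyclic covering $\tilde S$ of $S$ of degree at most three, which we take to be minimal. We put $N:=f^3\Psi$, so that $N=1$ when $e=0$. Then $\Phi=ef^{-2}$ and $\Psi=Nf^{-3}$.

\begin{proposition}\label{P:system}
On $\tilde S$ we have
\begin{gather}
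f_{\bar1\bar1}=0,\label{A}\\
N_{\bar1}=2e\,\bar f^{-2}f_{\bar1},\label{B}\\
K=\frac{\Lambda}{3}+2e|f|^{-4}-2\re(Nf^{-3}).\label{C}
\end{gather}
\end{proposition}

\begin{proof}
Equation \eqref{C} is \eqref{gauss}. For either value of $e$ we have $\bar\delta f=\pi f$. Hence \eqref{NP2} gives $\bar\delta N=2\pi f^3|\Phi|^2$, which is \eqref{B}. By \eqref{hess} and \eqref{NP3},
\[
f_{\bar1\bar1}=\big(D\lambda+(3\epsilon-\bar\epsilon)\lambda\big)f .
\]
The last equation in \eqref{NP2} now shows that \eqref{A} holds on the open set where $3\Psi+2|\Phi|^2\neq0$. This finishes the proof if $e=0$.

Let $e=1$, and suppose that $U:=\{f_{\bar1\bar1}\neq0\}$ is not empty. On $U$ we have $\Psi=-\frac23|f|^{-4}$, that is, $N=-\frac23f\bar f^{-2}$. Substituting in \eqref{B} gives $(f^2/\bar f)_{\bar1}=0$ on $U$. The function $w:=f|f|^{-2/3}$ is smooth and nowhere zero on $\tilde S$, and it satisfies $w^3=f^2/\bar f$ and $f=w^2\bar w$. Thus
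\begin{equation}\label{onU}
w_{\bar1}=0,\qquad f_{\bar1\bar1}=w^2\,\overline{w_{11}},\qquad K=\frac{\Lambda}{3}+\frac{10}{3}|w|^{-12}\qquad\text{on }U.
\end{equation}
If $\overline U=\tilde S$, then $w$ is holomorphic, hence constant, and $U$ is empty. So $\overline U\neq\tilde S$.

Let $o$ be a boundary point of $\overline U$. It is a limit of points of $U$, and also of points of the open set $\tilde S\setminus\overline U$. Hence both \eqref{onU} and \eqref{A} hold to infinite order at $o$. As formal power series at $o$, we therefore have $w_{\bar1}=w_{11}=0$, so $\nabla dw=0$. Commuting derivatives gives $K\,dw=0$. Formal power series form an integral domain, so either $dw=0$ or $K=0$ to infinite order. In the second case $|w|^2$ is formally constant by \eqref{onU}, and since $w$ is formally holomorphic we get $dw=0$ again.

Now let $\eta$ be the $(1,0)$-form that equals $\partial w$ on $\overline U$ and zero elsewhere. It is holomorphic off the boundary of $\overline U$. At boundary points, its coefficient has complex derivative zero by the preceding paragraph. So $\eta$ is holomorphic on $\tilde S$. It vanishes on a nonempty open set, hence identically. Then $w$, and with it $f$, is locally constant on $U$, which contradicts the definition of $U$.
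\end{proof}

Any solution of \eqref{Deq} also gives a solution of \eqref{A}--\eqref{C}, with $e=0$ and $N=1$.

\begin{remark}\label{R:local}
These equations do not imply any symmetry locally. Let $g=2\phi_{z\bar z}|dz|^2$ with $\phi$ real, and let $f=\phi_z$. Then \eqref{A} holds identically. With $e=0$ and $N=1$, equation \eqref{C} becomes
\[
-\phi_{z\bar z}^{-1}(\log\phi_{z\bar z})_{z\bar z}=\Lambda/3-2\re\phi_z^{-3}.
\]
By the Cauchy--Kowalevski theorem, this has a solution near $0$ with $\phi_z(0)=\phi_{z\bar z}(0)=1$ and $\phi_{zz}(0)=0$. Then $\Psi=f^{-3}$ is a diffeomorphism near $0$, so no nonzero vector field preserves it.
\end{remark}

\section{An integral identity on Riemann surfaces}\label{S:id}

In this section, $f$ and $N$ solve \eqref{A}--\eqref{C} on $\tilde S$, with $N=1$ if $e=0$. All integrals are over $\tilde S$ with respect to $dA$. For complex functions $u,v$ we write
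\[
\{u,v\}:=u_{\bar1}v_1-u_1v_{\bar1},\qquad\text{so that}\qquad \{u,\bar u\}=|u_{\bar1}|^2-|u_1|^2 .
\]
The form $\{u,v\}\,dA$ is a constant multiple of $du\wedge dv$. Stokes' theorem gives
\begin{equation}\label{stokes}
\int\{u,v\}=0,\qquad \int u\{v,w\}=-\int v\{u,w\}.
\end{equation}
Every $2$-form on $\bC\setminus\{0\}$ is exact, and $f$ has no zeros. Hence also
\begin{equation}\label{degree}
\int G(f)\,\{f,\bar f\}=0\qquad\text{for all } G\in C^\infty(\bC\setminus\{0\}).
\end{equation}

\begin{theorem}\label{T:identity}
The following identity holds:
\begin{equation}\label{identity}
\int\Big(|f_{11}|^2+\frac14\big|N_1-2e\,\bar f^{-2}f_1\big|^2\Big)=0 .
\end{equation}
Consequently, $f_{11}=0$ and $dN=2e\,\bar f^{-2}df$.
\end{theorem}

\begin{proof}
For any function $u$, the Ricci identity gives
\[
u_{11\bar1}=(u_{1\bar1})_1+Ku_1,\qquad u_{\bar1\bar11}=(u_{1\bar1})_{\bar1}+Ku_{\bar1}.
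\]
Differentiating once more and subtracting, we get $u_{11\bar1\bar1}-u_{\bar1\bar111}=\{K,u\}$. By \eqref{A}, the double divergence of $f_{11}$ is therefore
\[
f_{11\bar1\bar1}=\{K,f\}.
\]
We multiply by $\bar f$, integrate by parts twice, and use \eqref{stokes}:
\begin{equation}\label{calabi}
\int|f_{11}|^2=\int\bar f\,f_{11\bar1\bar1}=\int\bar f\,\{K,f\}=\int K\,\{f,\bar f\}.
\end{equation}
If $e=0$, then $K=\Lambda/3-2\re f^{-3}$ is a function of $f$. The right side of \eqref{calabi} vanishes by \eqref{degree}, and \eqref{identity} follows.

Let $e=1$. By \eqref{degree}, the first two terms of \eqref{C} do not contribute to \eqref{calabi}. Since $\{f,\bar f\}$ is real, we obtain
\[
\int|f_{11}|^2=-2\re\int Nf^{-3}\{f,\bar f\}
=\re\int N\{f^{-2},\bar f\}=-\re\int f^{-2}\{N,\bar f\}.
\]
Put $B:=2\bar f^{-2}f_1$. By \eqref{B},
\[
f^{-2}\{N,\bar f\}=N_{\bar1}\,f^{-2}\,\overline{f_{\bar1}}-N_1\,f^{-2}\,\overline{f_1}
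=\tfrac12|N_{\bar1}|^2-\tfrac12N_1\bar B,
\]
and so
\begin{equation}\label{half}
\int|f_{11}|^2=-\frac12\int|N_{\bar1}|^2+\frac12\re\int N_1\bar B .
\end{equation}
Next we use, in this order, $\int\{N,\bar N\}=0$, equation \eqref{B}, and \eqref{degree} with $G(f)=|f|^{-4}$:
\[
\int|N_1|^2=\int|N_{\bar1}|^2=4\int|f|^{-4}|f_{\bar1}|^2=4\int|f|^{-4}|f_1|^2=\int|B|^2 .
\]
Hence the right side of \eqref{half} equals $-\frac14\int|N_1-B|^2$, which proves \eqref{identity}. The formula for $dN$ follows from \eqref{identity} and \eqref{B}.
\end{proof}

Let $J$ denote the complex structure. Recall that a real function $u$ satisfies $u_{11}=0$ if and only if $J\nabla u$ is a Killing field.

\begin{corollary}\label{C:line}
Either $K$, $\Psi$ and $\Phi$ are constant, or the following holds. We have $\tilde S=S$, and there is a smooth surjection $x\colon S\to[-1,1]$ such that $J\nabla x$ is a Killing field and \eqref{fields} holds for some $\zeta\in\bC\setminus[-1,1]$ and $p,q\in\bC$.
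\end{corollary}

\begin{proof}
If $f$ is constant, then so are $N$, $\Psi$, $\Phi$ and $K$. Assume that $f$ is not constant. Since $f_{11}=f_{\bar1\bar1}=0$, both $J\nabla\re f$ and $J\nabla\im f$ are Killing fields.

We claim that $df\wedge d\bar f=0$. If $e=1$, this follows by applying $d$ to $dN=2\bar f^{-2}df$. Let $e=0$, and suppose that $df\wedge d\bar f\neq0$ at some point. The two Killing fields span the tangent plane there, so $dK=0$ at that point. But near it, $K=\Lambda/3-2\re f^{-3}$ is the composition of a diffeomorphism with a function that has no critical points. This contradiction proves the claim.

The two Killing fields are thus pointwise dependent. If $\xi$ and $u\xi$ are Killing fields on an open set where $\xi\neq0$, then the Killing equation forces $du=0$. A Killing field is determined by its germ at one point, so the two fields are linearly dependent over $\bR$. It follows that the image of $f$ is a line segment, which does not contain $0$. Hence $f=c(x+\zeta)$, where $c\neq0$, $\zeta\notin[-1,1]$, and $x$ is real with range $[-1,1]$ and $x_{11}=0$.

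A nontrivial deck transformation of $\tilde S$ would multiply $f$ by a root of unity other than $1$. The segment would be invariant under this rotation, and its midpoint would be $0$. Therefore $\tilde S=S$. Finally, integrating $dN=2e\bar f^{-2}df$ gives
\[
N=c^3p-\frac{2e\,c}{\bar c^{2}(x+\bar\zeta)}
\]
for a constant $p$. This yields \eqref{fields} with $q=ec^{-2}$.
\end{proof}

\section{Compact horizons with transverse symmetry}\label{S:trans}

The space of generators of a compact horizon can be an orbifold, or fail to be Hausdorff. As in \cite{E}, this does not matter if we integrate over the three dimensional manifold itself. We say that $H$ has {\it transverse symmetry} if, for some choice of $\ell$, there is a $1$-form $\theta$ on $H$ with
\[
\theta(\ell)=1,\qquad \ell\lrcorner\, d\theta=0 .
\]
For a Killing horizon with constant surface gravity $k\neq0$, one can take $\theta=\omega/k$. A function or form on $H$ is called {\it basic} if it is locally pulled back from the local spaces of generators.

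\begin{theorem}\label{T:trans}
Let $H$ be a non-expanding horizon of type D that is compact, without boundary, and has transverse symmetry. Then either $K$, $\Psi$ and $\Phi$ are constant, or there is a smooth basic surjection $x\colon H\to[-1,1]$ such that \eqref{fields} holds and $J\nabla x$ is a Killing field of $g$ on each local space of generators.
\end{theorem}

\begin{proof}
We repeat Sections \ref{S:eq} and \ref{S:id} for basic functions on $H$ and its finite coverings, integrating against $\theta\wedge dA$. If $\eta$ is a basic $1$-form, then $\ell\lrcorner(d\theta\wedge\eta)=0$, so $d\theta\wedge\eta=0$ and
\[
\int\theta\wedge d\eta=\int d\theta\wedge\eta=0 .
\]
This gives \eqref{stokes}, \eqref{degree} and the integrations by parts in \eqref{calabi}. A basic holomorphic function is constant by the maximum principle. Unique continuation for holomorphic forms and Killing fields holds because $H$ is connected.

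The only remaining global step is Lemma \ref{L:zeros}. Let $u\not\equiv0$ be basic and as in that lemma. Its zero set has measure zero, and $|u_{\bar1}|\leq C|u|$ by compactness. Take a smooth function $G\geq0$, $G\not\equiv0$, supported in the unit disk, and put $G_\tau(w):=\tau^{-2}G(w/\tau)$. Since $2$-forms on $\bC$ are exact,
\[
\int G_\tau(u)|u_1|^2=\int G_\tau(u)|u_{\bar1}|^2\leq C'\operatorname{vol}\{|u|\leq\tau\}\longrightarrow0\qquad(\tau\to0).
\]
Suppose that $u$ has a zero, and take a small flow box around it. For small $\tau$, the integral of $G_\tau(u)(|u_1|^2-|u_{\bar1}|^2)\,dA$ over a transversal disk of the box is a fixed positive multiple of the winding number of the zero. So the left side above is bounded below by a positive constant, which is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume that $K$, $\Psi$, $\Phi$ are not all constant, and let $x$ be as in Corollary \ref{C:line}. It remains to prove \eqref{metric}. The zeros of the Killing field $J\nabla x$ are isolated and have index one, and they include the extrema of $x$. So $S$ is a sphere, there are exactly two zeros, and the flow is a rotation about them. The function $x$ is a multiple of its moment map. Hence $g=R^2(dx^2/\Theta+\Theta\,d\varphi^2)$, where $4\pi R^2$ is the area and $\Theta=\Theta(x)$. We have $K=-\Theta''/(2R^2)$, and smoothness at the poles gives
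\begin{equation}\label{poles}
\Theta(\pm1)=0,\qquad \Theta'(\pm1)=\mp2 .
\end{equation}

Write $y:=x+\zeta$. By \eqref{gauss} and \eqref{fields},
\[
K=\frac{\Lambda}{3}-\re\Big(\frac py\Big)''+|q|^2\Big(\frac1{|y|^2}\Big)''.
\]
Integrating twice, we find a real affine function $L$ with
\[
\Theta-(1-x^2)=bx^2+L(x)+2R^2\,\frac{\re(p\bar y)-|q|^2}{|y|^2}.
\]
Thus $|y|^2(\Theta-1+x^2)$ is a polynomial of degree at most four, whose $x^4$ coefficient is $b$. By \eqref{poles} it has double zeros at $\pm1$, so it equals $b(1-x^2)^2$. This is \eqref{metric}.
\end{proof}

We record from this proof the polynomial congruence
\begin{equation}\label{cong}
b(1-x^2)^2\equiv R^2\big(p(x+\bar\zeta)+\bar p(x+\zeta)-2|q|^2\big)\mod (x+\zeta)(x+\bar\zeta).
\end{equation}

\begin{proof}[Proof of Corollary \ref{NoHair}]
Since $H$ has a global cross section, \eqref{gauss} gives $\int_S\im\Psi\,dA=0$. Suppose first that $K$, $\Psi$, $\Phi$ are constant. Then $\Psi$ is real and $K=r^{-2}$ for some $r>0$. We take $a=0$ and define $Q$ and $M$ by \eqref{KN}. Then \eqref{gauss} becomes \eqref{root}.

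Otherwise \eqref{metric} and \eqref{fields} hold, and $p,q$ are not both zero. Write $\zeta=s+it$. Evaluating \eqref{cong} at $x=-\zeta$, we get
\begin{equation}\label{tp}
tp=\frac i2\Big(2|q|^2+\frac{b(1-\zeta^2)^2}{R^2}\Big).
\end{equation}
By \eqref{fields}, $\im\Psi=\im(py^{-3})-t|q|^2(|y|^{-4})'$. Therefore
\begin{equation}\label{I}
0=\int_{-1}^1\im\Psi\,dx=2\im\frac{p\zeta}{(1-\zeta^2)^2}+\frac{8st|q|^2(1+|\zeta|^2)}{|1-\zeta^2|^4}.
\end{equation}
We multiply by $t$, insert \eqref{tp}, and use the identities
\begin{gather*}
\re\big(\zeta(1-\bar\zeta^2)^2\big)=s\big((1-|\zeta|^2)^2-4t^2|\zeta|^2\big),\\
|1-\zeta^2|^2=(1-|\zeta|^2)^2+4t^2 .
\end{gather*}
The result is
\[
s\Big(\frac{b}{R^2}+\frac{2|q|^2}{|1-\zeta^2|^2}\Big)=0 .
\]
By hypothesis, $q=0$ or $b\geq0$. Hence $s=0$, unless $b=q=0$. In that case \eqref{cong} gives $\re p=\re(p\bar\zeta)=0$ with $p\neq0$. Then $p$ is imaginary and $\zeta$ is real and nonzero, which contradicts \eqref{I}. We conclude that $\zeta=it$ with $t\neq0$.

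Since $\Theta(0)>0$, we have $t^2+b>0$. Define
\[
a:=\frac{R\operatorname{sgn}t}{\sqrt{t^2+b}},\qquad r:=at,\qquad Q:=-\sqrt2\,a^2q,\qquad M:=-ia^3p .
\]
Then $r>0$, $r-iax=-iay$, and $R^2(1+\Lambda a^2/3)=r^2+a^2$. With these substitutions, \eqref{metric} and \eqref{fields} become \eqref{KN}. Finally, \eqref{tp} reads $2Mr=|Q|^2+b(r^2+a^2)^2/R^2$. So $M$ is real, and \eqref{root} follows because $b(r^2+a^2)/R^2=1-\Lambda r^2/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Kerr}]
We use Moncrief's uniqueness theorem \cite{Mo}, in the invariant form given by Kroencke--Petersen \cite{KP}. It concerns two real analytic Ricci flat four dimensional spacetimes with Killing horizons of the same nonzero surface gravity. If a diffeomorphism between the horizons preserves the Killing fields and the Riemannian metrics $P^*g+\omega\otimes\omega$, then the spacetimes are isometric near corresponding points.

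Scale the Killing field $\ell$ so that $\omega(\ell)=1$. If $\ell=\partial/\partial v$ on $S^2\times\bR$, then $\omega=dv+P^*\omega_0$ for a $1$-form $\omega_0$ on $S^2$. By Corollary \ref{NoHair}, $(g,\Psi)$ is the geometry of the horizon of radius $r$ in the Kerr spacetime with parameters $(M,a)$. By hypothesis $r\neq|a|$, so this outer or inner horizon has nonzero surface gravity. We normalize it in the same way, and obtain a $1$-form $\omega_0'$. After replacing $\varphi$ by $-\varphi$ if necessary, \eqref{gauss} gives $d\omega_0=d\omega_0'$. Hence $\omega_0-\omega_0'=dh$ for a function $h$ on $S^2$. The map $v\mapsto v+h$ identifies the two horizons as the uniqueness theorem requires.
\end{proof}

\end{document}
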